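\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sch}{Sch}
\newcommand{\Rep}{\mathrm{Rep}\Gamma^{d}_{k}}
\newcommand{\intP}{\mathbin{\underline{\otimes}}}
\newcommand{\LintP}{\mathbin{\overset{\mathbf L}{\underline{\otimes}}}}
\newcommand{\Lotimes}{\mathbin{\overset{\mathbf L}{\otimes}}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Comparing tensor structures for general linear and symmetric groups\\ by averaging}
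\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kulkarni, Srivastava and Subrahmanyam proved that the Schur functor turns the internal tensor product
and internal Hom of strict polynomial functors into the tensor product and Hom of symmetric group representations.
Their theorem holds over every commutative ring and extends to unbounded derived categories.
We give a short proof of all of these statements.
Averaging a rank one linear map over the symmetric group exhibits the Schur functor as the target of a universal bilinear pairing.
All four isomorphisms are read off from this one universal property.
\end{abstract}


\section{Introduction}

Schur's thesis attaches a representation of the symmetric group $S_d$ to each polynomial representation of $GL_n$ of degree $d$,
see~\cite{Green}.
For $n\geq d$ these polynomial representations can be regarded as the objects of the category $\Rep$ of
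strict polynomial functors~\cite{FS,Krause}, and Schur's construction becomes $\Sch=\Hom_{\Rep}(\otimes^d,-)$.
Representations of $S_d$ have a Kronecker product and an internal Hom.
Their counterparts in $\Rep$ were found much later: the internal Hom $\HH$ by Touz\'e~\cite{Touze14}
and the internal tensor product $\intP$ by Krause~\cite{Krause}.

\medskip

That $\Sch$ matches the two pairs of operations is the main result of Kulkarni, Srivastava and
Subrahmanyam~\cite[Theorems 3.1.3 and 3.1.4]{KSS}.
How much representation theory does one need in order to see this?
We show that a single fact is enough: the $d!$ permutations of $e_1\otimes\cdots\otimes e_d$ are distinct members of
the standard basis of $(k^d)^{\otimes d}$.
From it we derive the following statements, over any commutative ring $k$ and with no finiteness hypothesis.

\medskip

(1) {\it Abelian categories} (Theorem~\ref{thm:main}).
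For $X,Y$ in $\Rep$ there are natural isomorphisms of $kS_d$-modules
$$\Sch(X\intP Y)\simeq \Sch(X)\otimes\Sch(Y)\qquad\text{and}\qquad \Sch(\HH(X,Y))\simeq\Hom(\Sch(X),\Sch(Y)).$$

(2) {\it Derived categories} (Theorem~\ref{thm:derived}).
The same holds for the derived operations, with $X$ and $Y$ arbitrary unbounded complexes.

\medskip

The proof of (1) in~\cite{KSS} first computes $\Sch$ on representable functors, using weight spaces and the exponential
property of divided powers, and identifies the action of $S_d$ on the answer.
It then passes to general $X$ and $Y$ through iterated limits and colimits.
For (2), bounded above or bounded below complexes are treated by a bifunctor version of Grothendieck's theorem on composite functors,
and the bounds are removed by truncation and homotopy (co)limits.

\medskip

The tensor formula in (1) was also found independently in two other works.
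Aquilino and Reischuk~\cite[Theorem 4.4]{AR} reduce to representable functors and decompose tensor products of permutation modules.
(Reischuk later noted the Hom formula, in the proof of~\cite[Theorem 5.4]{Rei}.)
Touz\'e~\cite[Section 6]{Touze18} works over a field.
His argument, as we recall it, first establishes equivariant isomorphisms
$X\intP\otimes^d\simeq\HH(\otimes^d,X)\simeq(\otimes^d)\otimes\Sch(X)$ and then iterates them.
Of these two we will use only the second, which is immediate from the definition of $\HH$.

\medskip

Our proof deals with arbitrary $X$ and $Y$ from the start, so it has no reduction to special functors or to bounded complexes.
It does not use weight spaces, the exponential property, Schur algebras or Schur--Weyl duality,
and even the exactness of $\Sch$ is an output rather than an input.
All of this is replaced by Proposition~\ref{prop:universal}, whose proof consists of two lines of calculation.

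\medskip

The ingredients are classical, and our contribution is the route through them.
The averaging map is the one in Higman's criterion for relative projectivity~\cite{Higman}.
Proposition~\ref{prop:universal} is an explicit form of the familiar description of $\Sch$ as tensoring with dual tensor space,
see~\cite[Section 2.7]{KSS}.
The way we deduce the tensor formula from it is standard for convolution products~\cite{Day,IK}.
For (2) we use the standard observation that a left adjoint of an exact functor preserves K-projective complexes.
The saving comes from applying it to $\Sch$ viewed as a functor to $k$-modules, that is, after forgetting the action of $S_d$.


\section{Strict polynomial functors and their internal operations}

Throughout, $k$ is a commutative ring and $d\geq 0$.
The symbols $\otimes$, $\Hom$ and $^*$ refer to $k$ when they carry no subscript.
For left $kS_d$-modules $M$ and $N$, an element $g\in S_d$ acts diagonally on $M\otimes N$
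and by $\lambda\mapsto g\lambda g^{-1}$ on $\Hom(M,N)$.
In particular $(g\alpha)(m)=\alpha(g^{-1}m)$ for $\alpha\in M^*$.

\medskip

This section only defines the objects occurring in the theorems:
the Schur functor~(\ref{subsec:schur}), the internal operations~(\ref{subsec:internal})
and their derived functors~(\ref{subsec:derived}).


\subsection{Divided power category and Schur functor}\label{subsec:schur}

Let $P_k$ be the category of finitely generated projective $k$-modules.
For $V$ in $P_k$ put $T(V)=V^{\otimes d}$, with $S_d$ acting on the left by place permutation.
We treat the canonical $S_d$-isomorphisms
\begin{equation}\label{eq:T}
T(V\otimes W)=T(V)\otimes T(W),\qquad T(V^*)=T(V)^*
\end{equation}
as identifications.
The category $\Gamma^dP_k$ has the objects of $P_k$, and a morphism $f:V\to W$ in it is an
$S_d$-equivariant linear map $T(V)\to T(W)$.
Tensor products and duals of morphisms are those of linear maps, read through~\eqref{eq:T}.

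\medskip

The category $\Rep$ consists of the $k$-linear functors $X:\Gamma^dP_k\to k$-Mod.
Exactness in it is tested pointwise.
For a morphism $f:V\to W$, we write $fx$ for $X(f)(x)$ when $x\in X(V)$, and $\alpha f$ for $\alpha\circ f$ when $\alpha\in T(W)^*$.

\medskip

The functor $T=\otimes^d$ is an object of $\Rep$, on which $S_d$ acts by automorphisms.
The Schur functor is $\Sch(X)=\Hom_{\Rep}(T,X)$.
Thus an element of $\Sch(X)$ is a family of linear maps $\phi:T(W)\to X(W)$ with $\phi(fw)=f\phi(w)$ for all morphisms $f$.
The action of $S_d$ is $(g\phi)(w)=\phi(g^{-1}w)$.


\subsection{Internal operations}\label{subsec:internal}

The internal tensor product $X\intP Y$ is the Day convolution of $X$ and $Y$~\cite{Day}, \cite[Section 2]{Krause}.
This means that it comes with bilinear maps
$$X(V)\times Y(W)\to (X\intP Y)(V\otimes W),\qquad (x,y)\mapsto x\cdot y,$$
natural in $V,W\in\Gamma^dP_k$, and that every natural family of bilinear maps $X(V)\times Y(W)\to Z(V\otimes W)$
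is induced by a unique morphism $X\intP Y\to Z$.
The internal Hom is defined as in~\cite{Touze14} by
$$\HH(X,Y)(V)=\Hom_{\Rep}(X^V,Y),\qquad\text{where } X^V(W)=X(V^*\otimes W).$$
The product $\intP$ is symmetric, and $\HH(X,-)$ is the right adjoint of $-\intP X$~\cite[Proposition 2.4, Lemma 2.5]{Krause}.
Hence there is an isomorphism, natural in all three variables,
\begin{equation}\label{eq:swap}
\Hom_{\Rep}(Z,\HH(X,Y))\simeq\Hom_{\Rep}(X,\HH(Z,Y)).
\end{equation}


\subsection{Derived functors}\label{subsec:derived}

Tensor products of complexes are totalized with direct sums, and Hom complexes with products.
A complex $P$ is K-projective if the Hom complex from $P$ to every acyclic complex is acyclic.
We use two general facts~\cite{Spaltenstein,BN}, valid in $\Rep$ and in any module category.
\begin{enumerate}
\item Every complex $X$ has a K-projective resolution $\pp X\to X$.
This defines a functor $\pp$ from the derived category to the homotopy category.
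\item Morphisms out of a K-projective complex are the same in the homotopy category and in the derived category.
In particular, a quasi-isomorphism between K-projective complexes is a homotopy equivalence.
\end{enumerate}
The derived internal operations are computed by~\cite[Section 4]{Krause}
$$X\LintP Y=X\intP \pp Y,\qquad {\bf R}\HH(X,Y)=\HH(\pp X,Y).$$
Likewise $M\Lotimes N=M\otimes\pp N$ and ${\bf R}\!\Hom(M,N)=\Hom(\pp M,N)$ for complexes of $kS_d$-modules,
the resolutions being taken over $kS_d$.


\section{Results}

\subsection{Sch is the target of a universal pairing}

The definition of $\Sch(X)$ tells us how to map into it. We now describe the maps out of it.

\medskip

For $w\in T(W)$ and $\alpha\in T(V)^*$, sum the conjugates of the rank one map $v\mapsto\alpha(v)w$ to get
$$[w,\alpha]:T(V)\to T(W),\qquad v\mapsto\sum_{h\in S_d}\alpha(h^{-1}v)\,hw .$$
This map is equivariant, so it is a morphism $V\to W$ in $\Gamma^dP_k$. It is bilinear in $w$ and $\alpha$.
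For morphisms $f:V'\to V$ and $f':W\to W'$ and for $g\in S_d$ we have
\begin{equation}\label{eq:natural}
f'\,[w,\alpha]\,f=[f'w,\alpha f],\qquad [g^{-1}w,\alpha]=[w,g\alpha].
\end{equation}
The first identity holds because $f$ and $f'$ commute with $h$, and the second follows on replacing $h$ by $hg$ in the sum.

\medskip

Let $e=e_1\otimes\cdots\otimes e_d\in T(k^d)$, and let $\eps\in T(k^d)^*$ be the coefficient of $e$ in the standard basis.
Then $\eps(he)$ is $1$ for $h=1$ and $0$ for $h\neq 1$.
So only the term $h=1$ survives in $[w,\eps]e$ and in $\eps[e,\alpha]$, which gives
\begin{equation}\label{eq:dual}
[w,\eps]\,e=w,\qquad \eps\,[e,\alpha]=\alpha .
\end{equation}

\begin{definition}
Let $X$ be in $\Rep$ and let $M$ be a $k$-module.
A {\it pairing} on $X$ with values in $M$ is a family of bilinear maps $b:T(V)^*\times X(V)\to M$, for $V$ in $P_k$, such that
$$b(\alpha f,x)=b(\alpha,fx)$$
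for all morphisms $f:V\to W$ of $\Gamma^dP_k$, all $\alpha\in T(W)^*$ and all $x\in X(V)$.
\end{definition}

For $\alpha\in T(V)^*$ and $x\in X(V)$ define a family of maps $T(W)\to X(W)$ by
$$\pair{\alpha}{x}:\ w\mapsto [w,\alpha]\,x .$$
The first identity in~\eqref{eq:natural} shows both that $\pair{\alpha}{x}$ lies in $\Sch(X)$ and that $\pair{-}{-}$ is a pairing.
This pairing is natural in $X$.
The second identity in~\eqref{eq:natural} shows that
\begin{equation}\label{eq:action}
g\pair{\alpha}{x}=\pair{g\alpha}{x}.
\end{equation}

\begin{proposition}\label{prop:universal}
Every element of $\Sch(X)$ has the form $\pair{\alpha}{x}$.
For every pairing $b$ on $X$ with values in $M$, there is a unique linear map $\lambda:\Sch(X)\to M$
with $\lambda\pair{\alpha}{x}=b(\alpha,x)$.
\end{proposition}

\begin{proof}
For $\phi\in\Sch(X)$, the first identity in~\eqref{eq:dual} gives
$$\pair{\eps}{\phi(e)}(w)=[w,\eps]\,\phi(e)=\phi([w,\eps]\,e)=\phi(w).$$
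So $\phi=\pair{\eps}{\phi(e)}$, and the only candidate for $\lambda$ is the linear map $\phi\mapsto b(\eps,\phi(e))$.
By the second identity in~\eqref{eq:dual}, this candidate satisfies
\[
\lambda\pair{\alpha}{x}=b(\eps,[e,\alpha]\,x)=b(\eps\,[e,\alpha],x)=b(\alpha,x).\qedhere
\]
\end{proof}

For a $k$-module $M$ define $\II(M)$ in $\Rep$ by
$$\II(M)(V)=\Hom(T(V)^*,M).$$
The functor $\II$ is exact, since each $T(V)^*$ is projective over $k$.
A pairing $b$ on $X$ with values in $M$ is the same thing as a morphism $X\to\II(M)$, namely $x\mapsto b(-,x)$.
So the proposition can be restated as follows.

\begin{corollary}\label{cor:adjoint}
There is a natural isomorphism $\Hom(\Sch(X),M)\simeq\Hom_{\Rep}(X,\II(M))$.
\end{corollary}

As a functor to $k$-modules, $\Sch$ is therefore a left adjoint as well as a Hom functor.
In particular it is exact and commutes with direct sums and products.


\subsection{Sch preserves both internal operations}

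\begin{theorem}\label{thm:main}
For all $X,Y$ in $\Rep$ there are natural isomorphisms of $kS_d$-modules
$$\Sch(X)\otimes\Sch(Y)\simeq\Sch(X\intP Y)\qquad\text{and}\qquad\Sch(\HH(X,Y))\simeq\Hom(\Sch(X),\Sch(Y)).$$
The first is given by
\begin{equation}\label{eq:product}
\pair{\alpha}{x}\otimes\pair{\beta}{y}\longmapsto\pair{\alpha\otimes\beta}{x\cdot y}.
\end{equation}
\end{theorem}

\begin{proof}
{\it Tensor product.}
By Corollary~\ref{cor:adjoint}, linear maps $\lambda:\Sch(X\intP Y)\to M$ correspond to morphisms $X\intP Y\to\II(M)$.
By the definition of $\intP$ and by~\eqref{eq:T}, these correspond to natural families of bilinear maps
$$X(V)\times Y(W)\to\Hom(T(V)^*\otimes T(W)^*,M).$$
Such a family is an $M$-valued function $b(\alpha,x;\beta,y)$ that is a pairing in $(\alpha,x)$ and a pairing in $(\beta,y)$.
The function attached to $\lambda$ is $b(\alpha,x;\beta,y)=\lambda\pair{\alpha\otimes\beta}{x\cdot y}$.
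By Proposition~\ref{prop:universal}, applied to $X$ and then to $Y$, these functions correspond to linear maps
$$\Sch(X)\otimes\Sch(Y)\to M,\qquad \pair{\alpha}{x}\otimes\pair{\beta}{y}\mapsto b(\alpha,x;\beta,y).$$
All these bijections are natural in $M$, so by the Yoneda lemma~\eqref{eq:product} is a well defined isomorphism of $k$-modules.
The formula shows that it is natural in $X$ and $Y$.
It is equivariant by~\eqref{eq:action}, because $g(\alpha\otimes\beta)=g\alpha\otimes g\beta$.

\medskip

{\it Internal Hom.}
By~\eqref{eq:T} we have $T^V(W)=T(V)^*\otimes T(W)$.
A morphism $T^V\to Y$ is thus a linear map $T(V)^*\to\Sch(Y)$, which says that $\HH(T,Y)=\II(\Sch(Y))$.
Now~\eqref{eq:swap} and Corollary~\ref{cor:adjoint} give natural isomorphisms
$$\Sch(\HH(X,Y))\simeq\Hom_{\Rep}(X,\HH(T,Y))=\Hom_{\Rep}(X,\II(\Sch(Y)))\simeq\Hom(\Sch(X),\Sch(Y)).$$
An element $g\in S_d$ acts on the first term through the automorphism $g^{-1}$ of $T$.
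It acts on the second term in the same way, since~\eqref{eq:swap} is natural in $Z$.
On $T^V(W)$ this automorphism is $\alpha\otimes w\mapsto g^{-1}\alpha\otimes g^{-1}w$.
Hence $g$ sends a pairing $b$ with values in $\Sch(Y)$ to the pairing $(\alpha,x)\mapsto g\,b(g^{-1}\alpha,x)$.
By~\eqref{eq:action} it sends the corresponding linear map $\lambda$ to $g\lambda g^{-1}$, as required.
\end{proof}

\begin{remark}
Formula~\eqref{eq:product} also settles coherence.
Apply Proposition~\ref{prop:universal} to the unit object $\Gamma^d=\Hom_{\Gamma^dP_k}(k,-)$.
Every pairing on it satisfies $b(\alpha,f)=b(\alpha f,\mathrm{id}_k)$ and so factors uniquely through the pairing
$(\alpha,f)\mapsto\alpha f\in T(k)^*=k$.
Thus $\Sch(\Gamma^d)$ is the trivial module with basis $\pair{1}{\mathrm{id}_k}$.
The associativity, symmetry and unit constraints of $\intP$ are given by
$(x\cdot y)\cdot z\mapsto x\cdot(y\cdot z)$, $x\cdot y\mapsto y\cdot x$ and $\mathrm{id}_k\cdot x\mapsto x$,
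up to the corresponding constraints of $P_k$.
Since the latter can be moved across a pairing, \eqref{eq:product} respects all three.
So $\Sch$ is a strong symmetric monoidal functor.
\end{remark}


\subsection{Sch preserves both derived operations}

The functor $\Sch$ need not take K-projective complexes to K-projective complexes of $kS_d$-modules.
For example, it takes the projective object $\Gamma^d$ to the trivial module.
But Corollary~\ref{cor:adjoint} shows that the resulting complexes are K-projective over $k$, and this is enough.

\begin{theorem}\label{thm:derived}
For all $X,Y$ in the unbounded derived category ${\rm D}(\Rep)$ there are natural isomorphisms in ${\rm D}(kS_d\text{\rm -Mod})$
$$\Sch(X)\Lotimes\Sch(Y)\simeq\Sch(X\LintP Y)\qquad\text{and}\qquad
\Sch({\bf R}\HH(X,Y))\simeq{\bf R}\!\Hom(\Sch(X),\Sch(Y)).$$
\end{theorem}

\begin{proof}
As $\Sch$ is exact, $\Sch(\pp X)\to\Sch(X)$ is a quasi-isomorphism.
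The resolution $\pp\Sch(X)\to\Sch(X)$ therefore lifts in the homotopy category to a unique morphism of complexes of $kS_d$-modules
$$q_X:\pp\Sch(X)\to\Sch(\pp X).$$
It is a quasi-isomorphism, and uniqueness makes it natural in $X$.

\medskip

Let $A$ be an acyclic complex of $k$-modules.
Corollary~\ref{cor:adjoint} and coinduction give isomorphisms of Hom complexes
\begin{align*}
\Hom(\Sch(\pp X),A)&\simeq\Hom_{\Rep}(\pp X,\II(A)),\\
\Hom(\pp\Sch(X),A)&\simeq\Hom_{kS_d}(\pp\Sch(X),\Hom(kS_d,A)).
\end{align*}
The right hand sides are acyclic, because $\II(A)$ and $\Hom(kS_d,A)$ are.
So the source and target of $q_X$ are K-projective over $k$, and $q_X$ is a homotopy equivalence over $k$.

\medskip

Since $\Sch$ commutes with direct sums and products, the natural isomorphisms of Theorem~\ref{thm:main} extend termwise to total complexes.
We obtain $S_d$-equivariant chain maps
\begin{gather*}
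\Sch(X)\otimes\pp\Sch(Y)\xrightarrow{\ 1\otimes q_Y\ }\Sch(X)\otimes\Sch(\pp Y)\simeq\Sch(X\intP\pp Y),\\
\Sch(\HH(\pp X,Y))\simeq\Hom(\Sch(\pp X),\Sch(Y))\xrightarrow{\ \Hom(q_X,1)\ }\Hom(\pp\Sch(X),\Sch(Y)).
\end{gather*}
Both arrows are homotopy equivalences over $k$, because $q_Y$ and $q_X$ are.
Hence they are quasi-isomorphisms of complexes of $kS_d$-modules.
By Section~\ref{subsec:derived}, the four outer terms are the four derived functors in the statement.
The maps are natural in $X$ and $Y$ on the homotopy category, and therefore on its localization ${\rm D}(\Rep)$.
\end{proof}


\end{document}
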